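\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb F}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\con}{/}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\allowdisplaybreaks[1]

\title[The number of hyperplanes in a matroid]{The Number of Hyperplanes in a Matroid with no $U_{2,n}$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that, for each integer $\ell \ge 2$, a rank-$r$ matroid with no $U_{2,\ell+2}$-minor has at most $r^{O(r)}$ hyperplanes. The previous bound was exponential in $r^2$; the new one is best possible up to a factor of $O(\log r)$ in the exponent. For $\ell \ge 6$ and $r \ge 4$ we also construct round rank-$r$ matroids with no $U_{2,\ell+2}$-minor and more than $(\ell/6)^{2r-3}$ hyperplanes, disproving a conjecture of Brown and Nelson.
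\end{abstract}
\maketitle

\section{Introduction}

For a matroid $M$, write $W_k(M)$ for the number of its flats of rank $k$, and let $\cU(\ell)$ be the class of matroids with no $U_{2,\ell+2}$-minor. The projective geometry $\PG(r-1,q)$ belongs to $\cU(q)$ and has $\qbinom{r}{k}$ flats of rank $k$. Bonin (see [\ref{oxley}, p. 582]) proposed that no other member of $\cU(q)$ does better:

\begin{conjecture}\label{bonin}
	Let $q$ be a prime power. Every rank-$r$ matroid $M \in \cU(q)$ satisfies $W_k(M) \le \qbinom{r}{k}$ for all $k$.
\end{conjecture}

Kung [\ref{kung}] proved this for $k = 1$, and Nelson [\ref{nelson}] proved it when $r$ is large in terms of $q$ and $k$. For $r = 3$ and $k = 2$ it fails, by examples of Blokhuis [\ref{nelson}] that Geelen and Nelson [\ref{gn}] extended to all $q \ge 7$.

Nelson singled out the case of hyperplanes, $k = r-1$, which his method does not reach. Brown and Nelson [\ref{bn}] showed that the conjecture fails badly in this case: for all $\ell \ge 10$ and $r \ge 3$, some rank-$r$ matroid in $\cU(\ell)$ has at least $(2^{-7}\ell^3)^{(r-2)/2}$ hyperplanes. They raised the question of the correct upper bound. The bound available to them, from Geelen [\ref{geelen}], was $\ell^{r(r-1)}$, which is what one gets by choosing $r-1$ points to span each hyperplane. To our knowledge the order of its exponent has not since been improved, so the logarithm of the maximum number of hyperplanes could have been anything from linear to quadratic in $r$. Our main theorem shows that it is nearly linear:

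\begin{theorem}\label{main}
	Let $\ell \ge 2$ be an integer and let $c = 14\ell\log_2 \ell$. If $M \in \cU(\ell)$ has rank $r \ge 1$, then $W_{r-1}(M) \le r^{cr}$.
\end{theorem}

Since $\qbinom{r}{k} \ge q^{k(r-k)}$, the following consequence says that the bound in Conjecture~\ref{bonin} becomes true for every $k$ once $q$ is replaced by a fixed power of $r$.

\begin{corollary}\label{allflats}
	With $M$, $r$ and $c$ as in Theorem~\ref{main}, we have $W_k(M) \le r^{2ck(r-k)}$ for all $k \in \{0, \dotsc, r\}$.
\end{corollary}

We in fact prove a local statement, Theorem~\ref{traces}: the hyperplanes of a matroid in $\cU(\ell)$ have only $s^{O(s)}$ different intersections with any set of rank $s$, however large the matroid is. This form is needed for the induction, which recovers such an intersection from two others, on sets whose ranks add up to at most $s$.

We now turn to lower bounds. A matroid is \emph{round} if no two hyperplanes cover its ground set; equivalently, it has no vertical separation of any order. The examples in [\ref{bn}] are parallel connections of matroids of rank at most $3$, and Brown and Nelson conjectured that low connectivity is the only obstruction in large rank:

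\begin{conjecture}\label{roundconj}
	For each integer $\ell \ge 2$, every round matroid in $\cU(\ell)$ of sufficiently large rank $r$ has at most $\frac{\ell^r-1}{\ell-1}$ hyperplanes.
\end{conjecture}

This is false. Our counterexamples also raise the exponent of $\ell$ in the general lower bound from about $3r/2$ to about $2r$:

\begin{theorem}\label{lower}
	Let $\ell \ge 6$ and $r \ge 4$ be integers, and let $a$ be the largest power of $2$ with $3a \le \ell$. There is a round rank-$r$ matroid $M \in \cU(\ell)$ with
	\[W_{r-1}(M) \ge a^{2r-3} > (\ell/6)^{2r-3}.\]
\end{theorem}

\begin{corollary}
	Conjecture~\ref{roundconj} fails for every $\ell \ge 24$.
\end{corollary}
\begin{proof}
	If $\ell \ge 24$ then $a \ge 8$, so $a^2 > 6a > \ell$. Hence $a^{2r-3} > \ell^r$ for all large $r$.
\end{proof}

For fixed $\ell$, a factor of order $\log r$ still separates the exponents in Theorems~\ref{main} and~\ref{lower}. We have not been able to remove it, but we expect that the truth is singly exponential:

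\begin{conjecture}
	For each integer $\ell \ge 2$ there is a real number $\alpha$ such that every rank-$r$ matroid in $\cU(\ell)$ has at most $\alpha^r$ hyperplanes.
\end{conjecture}

We know of no example that rules out $\alpha = \ell^2$.

\section{Preliminaries}

Our terminology is that of Oxley [\ref{oxley}]. A \emph{coline} of a rank-$r$ matroid is a flat of rank $r-2$. The hyperplanes of $M$ that contain a coline $F$ correspond to the points of $M \con F$, and every simple rank-$2$ minor of $M$ is a restriction of $M \con F$ for some coline $F$. This gives the following standard facts, which we use without further reference.

\begin{lemma}\label{colines}
	Let $M$ be a matroid of rank at least $2$.
	\begin{enumerate}
		\item If $F$ is a coline of $M$, then the hyperplanes containing $F$ cover $E(M)$, and any two of them intersect in exactly $F$.
		\item $M \in \cU(\ell)$ if and only if each coline of $M$ is contained in at most $\ell+1$ hyperplanes.
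	\end{enumerate}
\end{lemma}

The next theorem, due to Kung [\ref{kung}], is needed only for Corollary~\ref{allflats}.

\begin{theorem}\label{kungbound}
	Let $\ell \ge 2$ be an integer. Each rank-$r$ matroid in $\cU(\ell)$ has at most $\frac{\ell^r-1}{\ell-1}$ points.
\end{theorem}

The \emph{truncation} of a rank-$r$ matroid $N$ is the matroid on $E(N)$ whose independent sets are those of $N$ with at most $r-1$ elements. It has the same flats of rank at most $r-2$ as $N$. Reversing a truncation is called \emph{erecting}, after Crapo [\ref{crapo}]. The following lemma lets us erect several hyperplanes of a matroid at once. Special cases include the relaxation of a circuit-hyperplane, the relaxation of a stressed hyperplane due to Ferroni, Nasr and Vecchi [\ref{fnv}], and the operation on lines in the examples of Blokhuis.

\begin{lemma}\label{erect}
	Let $M_0$ be a matroid of rank $r \ge 2$ and let $\cG$ be a set of hyperplanes of $M_0$. For each $G \in \cG$, let $N_G$ be a rank-$r$ matroid on $G$ whose truncation is $M_0|G$. Then there is a rank-$r$ matroid $M$ on $E(M_0)$ such that
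	\begin{enumerate}
		\item $M$ and $M_0$ have the same colines, and
		\item the hyperplanes of $M$ are the hyperplanes of $M_0$ that are not in $\cG$, together with the hyperplanes of the matroids $N_G$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $\cI$ consist of the independent sets of $M_0$ and the bases of the matroids $N_G$. Every proper subset of a basis of $N_G$ is independent in $M_0$, so $\cI$ is closed under taking subsets.

	Let $I,J \in \cI$ with $|I| < |J|$. Then $|I| \le r-1$, so $I$ is independent in $M_0$. If $J \not\subseteq \cl_{M_0}(I)$, then $I$ can be augmented from $J$ in $M_0$. Otherwise $J$ is dependent in $M_0$, so it is a basis of some $N_G$. In this case $\cl_{M_0}(I)$ contains $\cl_{M_0}(J) = G$ and therefore equals $G$, so $I$ can be augmented from $J$ in $N_G$. Thus $\cI$ is the collection of independent sets of a rank-$r$ matroid $M$. Since $M$ and $M_0$ have the same truncation, they have the same colines.

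	Finally, let $I \in \cI$ have $r-1$ elements and let $G = \cl_{M_0}(I)$. For $e \notin I$, the set $I \cup \{e\}$ is in $\cI$ precisely when either $e \notin G$, or $G \in \cG$ and $I \cup \{e\}$ is a basis of $N_G$. So $\cl_M(I) = G$ if $G \notin \cG$, and $\cl_M(I) = \cl_{N_G}(I)$ if $G \in \cG$. This gives (2).
\end{proof}

\section{Counterexamples}

In this section we prove Theorem~\ref{lower}. We start with a round representable matroid in which exponentially many hyperplanes are spike-like, and we erect each of them into exponentially many new hyperplanes. These hyperplanes are represented using a proper additive subgroup of the field, as in the usual representation of free spikes over non-prime fields; see [\ref{govw}].

\begin{proof}[Proof of Theorem~\ref{lower}]
	We have $a \ge 2$ and $a > \ell/6$. Let $\bF = \GF(2a)$, let $A$ be an additive subgroup of $\bF$ of order $a$, and fix $\lambda \in \bF - A$. Let $t = r-1$, so $t \ge 3$. Let $V$ be a vector space over $\bF$ with basis $w,z,u_1, \dotsc, u_{t-1}$, and set $u_t = \lambda z + u_1 + \dotsb + u_{t-1}$. For each $i \in \{1, \dotsc, t\}$ let
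	\[Y_i = \{u_i + \alpha w + \beta z: \alpha,\beta \in A\}.\]
	Let $D$ be the additive subgroup of $V$ generated by $z, u_1, \dotsc, u_{t-1}$ and $\{\alpha w : \alpha \in A\}$, and let $R$ be the coset $\lambda w + D$. The sets $Y_1, \dotsc, Y_t, R$ are pairwise disjoint; let $M_0$ be the vector matroid on their union. Both $D$ and $R$ span $V$, so $M_0$ has rank $r$.

	\begin{claim}\label{round}
		$M_0$ is round.
	\end{claim}
	\begin{proof}[Proof of claim:]
		If not, then there are nonzero linear functionals $\phi,\psi$ on $V$ whose kernels cover $R$. Since $D$ spans $V$, each kernel meets $R$ in either the empty set or a coset of a proper subgroup of $D$. These two intersections must therefore be complementary halves of $R$, and $D \cap \ker \phi$ and $D \cap \ker \psi$ are the same subgroup of index $2$ in $D$. So each of $\phi$ and $\psi$ is a nonzero constant on the half where the other vanishes. After scaling, $\phi + \psi$ takes the value $1$ throughout $R$. But then $\phi+\psi$ vanishes on $D$, and hence on $V$, a contradiction.
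	\end{proof}

	Let $Z$ be the set of all $x \in A^t$ with $x_1 + \dotsb + x_t = 0$. For $x \in Z$, define the \emph{legs}
	\[L_i(x) = \{u_i + x_iw + \beta z : \beta \in A\} \subseteq Y_i \qquad (1 \le i \le t),\]
	and let $G_x$ be their union. A subset of $G_x$ is a \emph{partial transversal} if it has at most one element in each leg, and a \emph{transversal} if it has exactly one in each leg.

	Let $e_0, \dotsc, e_t$ be a basis of $\bF^r$, and let $N_x$ be the matroid on $G_x$ in which $u_i + x_iw + \beta z$ is represented by $e_i + \beta e_0$. Two elements of the same leg span $e_0$, while a partial transversal does not. It follows that $N_x$ has rank $r$, and that its flats are the partial transversals, which are independent, and the unions of $m \ge 1$ legs, which have rank $m+1$.

	\begin{claim}\label{spike}
		For each $x \in Z$, the set $G_x$ is a hyperplane of $M_0$, and $M_0|G_x$ is the truncation of $N_x$.
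	\end{claim}
	\begin{proof}[Proof of claim:]
		Let $\phi$ be the linear functional with $\phi(w) = 1$, $\phi(z) = 0$ and $\phi(u_i) = x_i$ for $i < t$. Since $\bF$ has characteristic $2$, we also have $\phi(u_t) = x_t$, and $Y_i \cap \ker \phi = L_i(x)$ for each $i$. Moreover $\phi(D) \subseteq A$, so $\phi(R) \subseteq \lambda + A$, which does not contain $0$. Thus $G_x = E(M_0) \cap \ker \phi$ is a flat.

		The linear map sending $e_0$ to $z$ and $e_i$ to $u_i + x_iw$ for $i \ge 1$ takes the representation of $N_x$ to that of $M_0|G_x$. Its image has dimension $t$, so $G_x$ is a hyperplane, and its kernel is spanned by $p = \lambda e_0 + e_1 + \dotsb + e_t$. It remains to show that no set of at most $t$ elements of $N_x$ spans $p$. Such a set would meet every leg, so would be a transversal $\{e_i + \beta_ie_0 : 1 \le i \le t\}$. Comparing coefficients would then give $\lambda = \beta_1 + \dotsb + \beta_t \in A$, contrary to the choice of $\lambda$.
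	\end{proof}

	Let $M$ be obtained from $M_0$ by applying Lemma~\ref{erect} to the hyperplanes $G_x$ and the matroids $N_x$, for all $x \in Z$. Each hyperplane of $M$ is contained in a hyperplane of $M_0$, so $M$ is round by~\ref{round}. Each transversal of each $G_x$ is a hyperplane of $M$, and it determines $x$. Therefore $W_{r-1}(M) \ge a^{t-1}a^t = a^{2r-3}$. As $3a \le \ell$, the next claim completes the proof.

	\begin{claim}
		Each coline $F$ of $M$ is in at most $3a+1$ hyperplanes of $M$.
	\end{claim}
	\begin{proof}[Proof of claim:]
		The set $F$ is a coline of the $\bF$-representable matroid $M_0$, so it lies in at most $2a+1$ hyperplanes of $M_0$. We may assume that some $G_x$ is among them. Whenever $F \subseteq G_x$, the set $F$ is a flat of $N_x$ of rank $t-1$. It is thus either a partial transversal of size $t-1$ or a union of $t-2$ legs, according to whether it meets $t-1$ or $t-2$ of the sets $Y_i$.

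		In the first case $F$ determines $t-1$ coordinates of $x$, and hence determines $x$. The hyperplanes of $N_x$ containing $F$ are $a$ transversals and one union of $t-1$ legs. So one hyperplane containing $F$ is replaced by $a+1$.

		In the second case $F$ determines $t-2$ coordinates of $x$, so at most $a$ of the sets $G_x$ contain $F$. For each of these, exactly two hyperplanes of $N_x$ contain $F$.

		In both cases the number of hyperplanes containing $F$ increases by at most $a$ in passing from $M_0$ to $M$.
	\end{proof}
\end{proof}

This method cannot give an exponent larger than about $2r$. Indeed, a rank-$r$ matroid in $\cU(\ell)$ with the same colines as a rank-$r$ matroid representable over $\GF(q)$ has at most $(\ell+1)\qbinom{r}{2}$ hyperplanes.

\section{Covers}

Throughout this section, $\ell \ge 2$ is an integer, $M$ is a matroid in $\cU(\ell)$, and $X \subseteq E(M)$ is a set of rank $s \ge 2$ with a fixed linear order. We write $\gamma = \ell\log_2\ell$; note that $\gamma \ge \ell \ge 2$.

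The hyperplanes through a coline cover $X$ by at most $\ell+1$ flats. This observation underlies Theorem~\ref{kungbound} and the density arguments of Geelen and Kabell [\ref{gk}]. Here we record such a cover by a short word, using a greedy encoding in the spirit of Kleitman and Winston [\ref{kw}].

Given a word $\sigma$ over the alphabet $\{0, \dotsc, \ell\}$, start with $P_0 = \dotsb = P_\ell = \varnothing$ and read $\sigma$ from left to right. On reading the letter $j$, add to $P_j$ the first element of $X$ that is not in $\cl_M(P_0) \cup \dotsb \cup \cl_M(P_\ell)$. We call $\sigma$ a \emph{covering word} if such an element exists at every step, and the final sets satisfy
\[X \subseteq \cl_M(P_0) \cup \dotsb \cup \cl_M(P_\ell), \qquad |P_0| \ge |P_1| \ge \dotsb \ge |P_\ell| \quad \text{and} \quad P_1 \ne \varnothing.\]
The sets $P_j$ are determined by $\sigma$. Each is an independent subset of $X$, and $|P_j|$ is the number of occurrences of $j$ in $\sigma$. The \emph{weight} of a covering word is $\min(|P_1|,\lfloor s/2 \rfloor)$, which is an integer between $1$ and $s/2$.

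\begin{lemma}\label{words}
	If $d$ is an integer with $1 \le d \le s/2$, then there are at most $(s/d)^{12\gamma d}$ covering words of weight $d$.
\end{lemma}
\begin{proof}
	Let $n = 3\ell d$ and $\rho = s/d$, so $\rho \ge 2$. For a covering word of weight $d$, either $|P_1| = d$ or $d = \lfloor s/2\rfloor \ge s/3$. In both cases $|P_1| \le 3d$, so the word has at most $n$ nonzero letters. It also has at most $s$ zeros, so we may append zeros until its length is exactly $s+n$. No covering word is a proper prefix of another, so different covering words remain different after this padding.

	A padded word can be specified by choosing $n$ positions that include all of its nonzero letters, and then choosing the letters in those positions. Since $1 + s/n \le \rho/2 + \rho/6$, the number of possibilities is at most
	\[\binom{s+n}{n}(\ell+1)^n \le \bigl(\mathrm{e}\,(1+s/n)(\ell+1)\bigr)^n \le \bigl(2(\ell+1)\rho\bigr)^n.\]
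	Now $2(\ell+1) \le \ell^3 \le \rho^{3\log_2\ell}$ and $\rho \le \rho^{\log_2 \ell}$, so this is at most $\rho^{4n\log_2\ell} = \rho^{12\gamma d}$.
\end{proof}

The next lemma recovers $X \cap H$ from a covering word and two other hyperplanes. What matters is that each of these two hyperplanes contains a known set, which can be contracted.

\begin{lemma}\label{decode}
	Let $H$ be a hyperplane of $M$ with $X \not\subseteq H$. Then there are a covering word with sets $P_0, \dotsc, P_\ell$, an index $h \in \{0, \dotsc, \ell\}$, and hyperplanes $G_0 \supseteq P_0$ and $G_1 \supseteq P_1$ of $M$ such that, with $Y = X \cap \cl_M(P_1)$,
	\[X \cap H = \bigl((X \cap G_1) - Y\bigr) \cup (Y \cap G_0) \cup \bigl(X \cap \cl_M(P_h)\bigr).\]
\end{lemma}
\begin{proof}
	Choose $e \in X - H$. Since $s \ge 2$, there is some $e' \in X - \{e\}$ such that $\{e,e'\}$ is independent. The set $H \cup \{e\}$ spans $M$, so $M \con \{e,e'\}$ has a basis $I \subseteq H$. Let $F = \cl_M(I)$. This is a coline contained in $H$, and $F \cup X$ spans $M$. Let $G_0, \dotsc, G_m$ be the hyperplanes containing $F$. Then $1 \le m \le \ell$, and none of these hyperplanes contains $X$.

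	Start with $P_0 = \dotsb = P_\ell = \varnothing$. As long as some element of $X$ is spanned by none of the $P_j$, take the first such element, choose $j \le m$ such that $G_j$ contains it, add it to $P_j$, and record the letter $j$. When this process stops, we have $P_j \subseteq G_j$ for $j \le m$ and $P_j = \varnothing$ for $j > m$, and each element of $X$ is in $\cl_M(P_j) \subseteq G_j$ for some $j \le m$. Permuting the indices $0, \dotsc, m$, and the recorded letters with them, we may assume that $|P_0| \ge \dotsb \ge |P_m|$. Since $X \not\subseteq G_0$, we have $P_1 \ne \varnothing$. So the recorded word is a covering word. Let $h$ be the index for which $H = G_h$.

	Each element of $X - Y$ lies in $G_j$ for some $j \ne 1$, so it is in $F$ if and only if it is in $G_1$. Each element of $Y$ lies in $G_1$, so it is in $F$ if and only if it is in $G_0$. Therefore
	\[X \cap F = \bigl((X \cap G_1) - Y\bigr) \cup (Y \cap G_0).\]
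	Finally, an element of $X \cap H$ outside $\cl_M(P_h)$ lies in $G_j$ for some $j \ne h$, and hence lies in $F$. As $H$ contains both $F$ and $\cl_M(P_h)$, it follows that $X \cap H = (X \cap F) \cup (X \cap \cl_M(P_h))$.
\end{proof}

\section{The Main Theorem}

A \emph{trace} on a set $X \subseteq E(M)$ is a set of the form $X \cap H$, where $H$ is a hyperplane of $M$. We deduce Theorem~\ref{main} from the following stronger result.

\begin{theorem}\label{traces}
	Let $\ell \ge 2$ and $s \ge 0$ be integers and let $c = 14\ell\log_2\ell$. If $M \in \cU(\ell)$ and $X \subseteq E(M)$ has rank at most $s$, then there are at most $2^s(s!)^c$ traces on $X$.
\end{theorem}
\begin{proof}
	Write $f(s) = 2^s(s!)^c$ and $\gamma = \ell\log_2\ell$, so $c = 14\gamma$. We use induction on $s$, for all $M \in \cU(\ell)$ simultaneously. Since $f$ is increasing, we may assume that $r_M(X) = s$. Every trace on $X$ is a flat of $M|X$, so the result holds if $s \le 1$. Suppose that $s \ge 2$, and fix a linear order on $X$.

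	\begin{claim}\label{oneword}
		For each covering word $\sigma$ of weight $d$, at most \[(\ell+1)f(s-d)f(d)\] traces on $X$ arise from $\sigma$ as in Lemma~\ref{decode}.
	\end{claim}
	\begin{proof}[Proof of claim:]
		The word $\sigma$ determines $P_0, \dotsc, P_\ell$ and $Y = X \cap \cl_M(P_1)$. A trace arising from $\sigma$ is therefore determined by $h$, $X \cap G_1$ and $Y \cap G_0$. There are at most $\ell+1$ choices for $h$. Let $b = |P_1|$. Both $s-d$ and $d$ are less than $s$, and $M \con P_0$ and $M \con P_1$ are in $\cU(\ell)$, so we may apply the inductive hypothesis to count the other choices.

		The set $G_1 - P_1$ is a hyperplane of $M \con P_1$, and $X \cap G_1$ is determined by its trace on $X - P_1$. The rank of $X - P_1$ in $M \con P_1$ is $s - b \le s-d$, so there are at most $f(s-d)$ choices for $X \cap G_1$.

		Similarly, $G_0 - P_0$ is a hyperplane of $M \con P_0$, and $Y \cap G_0$ is determined by its trace on $Y - P_0$. The rank of $Y - P_0$ in $M \con P_0$ is at most $r_M(Y) = b$. Since $Y \cup P_0 \subseteq X$, it is also at most $s - |P_0| \le s-b$. This rank is thus at most $\min(b,\lfloor s/2\rfloor) = d$, and there are at most $f(d)$ choices for $Y \cap G_0$.
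	\end{proof}

	Let $d$ be an integer with $1 \le d \le s/2$. Since $s/d \ge 2$ and $\gamma \ge \ell$, we have $\ell+1 \le 2^\ell \le (s/d)^{\gamma d}$. We also have
	\[f(s-d)f(d) = \binom{s}{d}^{-c}f(s) \le (s/d)^{-14\gamma d}f(s).\]
	By Lemma~\ref{words} and~\ref{oneword}, the number of traces arising from covering words of weight $d$ is therefore at most
	\[(s/d)^{12\gamma d + \gamma d - 14\gamma d}f(s) = (s/d)^{-\gamma d}f(s) \le 4^{-d}f(s).\]
	By Lemma~\ref{decode}, every trace other than $X$ itself arises from some covering word. Hence the total number of traces is at most
	\[1 + \sum_{d \ge 1}4^{-d}f(s) = 1 + \tfrac{1}{3}f(s) \le f(s),\]
	as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
	The case $r = 1$ is trivial, so let $r \ge 2$. Taking $X = E(M)$ in Theorem~\ref{traces} gives $W_{r-1}(M) \le 2^r(r!)^c$. By the inequality of arithmetic and geometric means, $r! \le \bigl(\tfrac{r+1}{2}\bigr)^r \le \bigl(\tfrac{3r}{4}\bigr)^r$. Since $2\bigl(\tfrac{3}{4}\bigr)^c < 1$, it follows that $2^r(r!)^c \le r^{cr}$.
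\end{proof}

\begin{proof}[Proof of Corollary~\ref{allflats}]
	We may assume that $0 < k < r$. Suppose first that $k \ge r/2$. Every rank-$k$ flat is an intersection of $r-k$ hyperplanes, so Theorem~\ref{main} gives $W_k(M) \le r^{cr(r-k)} \le r^{2ck(r-k)}$. If $k < r/2$, then we instead choose $k$ points to span each rank-$k$ flat. Theorem~\ref{kungbound} gives $W_k(M) \le \ell^{rk} \le \ell^{2k(r-k)}$, which suffices because $\ell \le 2^c \le r^c$.
\end{proof}

\section{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bn}
A. Brown, P. Nelson,
Matroids with no $U_{2,n}$-minor and many hyperplanes,
arXiv:1708.06790 [math.CO].

\item\label{crapo}
H. H. Crapo,
Erecting geometries,
Ann. New York Acad. Sci. 175 (1970), 89--92.

\item\label{fnv}
L. Ferroni, G. D. Nasr, L. Vecchi,
Stressed hyperplanes and Kazhdan--Lusztig $\gamma$-positivity for matroids,
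arXiv:2110.08869 [math.CO].

\item\label{geelen}
J. Geelen,
Small cocircuits in matroids,
European J. Combin. 32 (2011), 795--801.

\item\label{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{gn}
J. Geelen, P. Nelson,
The number of lines in a matroid with no $U_{2,n}$-minor,
European J. Combin. 50 (2015), 115--122.

\item\label{govw}
J. Geelen, J. Oxley, D. Vertigan, G. Whittle,
Totally free expansions of matroids,
J. Combin. Theory Ser. B 84 (2002), 130--179.

\item\label{kw}
D. J. Kleitman, K. J. Winston,
On the number of graphs without $4$-cycles,
Discrete Math. 41 (1982), 167--172.

\item\label{kung}
J. P. S. Kung,
Extremal matroid theory, in: Graph Structure Theory (Seattle WA, 1991),
Contemporary Mathematics 147 (1993), American Mathematical Society, Providence RI, 21--61.

\item\label{nelson}
P. Nelson,
The number of rank-$k$ flats in a matroid with no $U_{2,n}$-minor,
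J. Combin. Theory Ser. B 107 (2014), 140--147.

\item\label{oxley}
J. G. Oxley,
Matroid Theory, Second edition,
Oxford University Press, New York, 2011.

\end{list}
\end{document}
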